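# The exact spectral gap of random-to-random shuffling on linear extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayyer, Schilling and Thiéry conjectured in 2014 that the random-to-random shuffle on the linear extensions of an $n$-element poset has second eigenvalue at most $(1+1/n)(1-2/n)$, with equality if and only if the poset is disconnected. We prove the conjecture and determine the extremal eigenspace. We also prove a sharp analogue for Mallows-weighted linear extensions. Both results follow from a local-to-global inequality for root-to-leaf paths in a graded graph, whose only spectral hypothesis concerns intervals of rank three.

## 1. Introduction

Let $(P,\prec)$ be a poset on $\{1,\dots,n\}$, with $n\ge2$, labelled so that $a\prec b$ implies $a<b$. Let $\mathcal L(P)$ be its set of linear extensions, written as words $x=x_1\cdots x_n$. The involution $\tau_k$ swaps $x_k$ and $x_{k+1}$ if they are incomparable, and otherwise does nothing.

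The *random-to-random shuffle* chooses positions $i,j$ independently and uniformly. It applies $\tau_i,\tau_{i+1},\dots,\tau_{j-1}$ if $i<j$, applies $\tau_{i-1},\tau_{i-2},\dots,\tau_j$ if $i>j$, and stays put if $i=j$. Let $M$ be its transition matrix.

**Conjecture** (Ayyer–Schilling–Thiéry [1, Conjecture 1.1]). If $P$ is not a chain, then the eigenvalues of $M$ are nonnegative and
$$\lambda_2(M)\le\Big(1+\frac1n\Big)\Big(1-\frac2n\Big)=1-\frac{n+2}{n^2},$$
with equality if and only if $P$ is disconnected.

### Previous results

- Dieker and Saliola [2] computed the whole spectrum when $P$ is an antichain.
- Ayyer, Schilling and Thiéry [1] deduced the conjecture for disjoint unions of chains. They proved the inequality for a family of N-shaped posets and checked the conjecture numerically for $n\le7$. They also showed that the conjectured value is an eigenvalue whenever $P$ is disconnected.
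- The best general bound is due to Wang [3], who proved $1-\lambda_2(M)\ge(n+1)/n^2$ by optimal transport on the order polytope. That paper also proves the separate $O(n\log n)$ mixing conjecture of [1]. It leaves open the sharp gap and the equality case.
- Axelrod-Freed, Brauner, Chiang, Commins and Lang [4] diagonalized a $q$-deformation of the shuffle for antichains.

The exact computations in [2, 4] use the braid relations. These fail for the $\tau_k$ unless $P$ is a disjoint union of chains.

### New results

Write $\operatorname{pos}_x(a)$ for the position of $a$ in $x$.

**Theorem 1.** *The conjecture is true. Moreover, the solutions of $Mf=(1+\frac1n)(1-\frac2n)f$ are exactly the functions*
$$f(x)=\sum_{a\in P}\gamma(a)\operatorname{pos}_x(a),$$
*where $\gamma$ is constant on each connected component of $P$ and $\sum_a\gamma(a)=0$. This space has dimension one less than the number of components.*

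The gain over [3] is in the second-order term, so the order of the mixing time is unchanged. The new bound is attained for every $n$, and connected posets come exponentially close to it (Remark 8).

The proof also handles a weighted shuffle. Fix a real $q\ge1$, and put $[k]=1+q+\dots+q^{k-1}$, with $[0]=0$. Let $\pi_q(x)\propto q^{-\operatorname{inv}(x)}$ be the Mallows measure on $\mathcal L(P)$.

Let $\sigma_k$ be the Metropolis step that applies $\tau_k$ with probability $1$ if $x_k>x_{k+1}$, and with probability $1/q$ otherwise (compare [5]). The chain $M_q$ chooses $i,j$ independently, each with law $\Pr(i)=q^{n-i}/[n]$. It applies $\sigma_i,\dots,\sigma_{n-1}$ and then $\sigma_{n-1},\dots,\sigma_j$. Cancelling involutions gives $M_1=M$. For an antichain, $M_q$ is the chain of [4], up to reversing the labels.

Call $m\in\{1,\dots,n-1\}$ a *cut* if there is no relation $a\prec b$ with $a\le m<b$.

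**Theorem 2.** *Let $q>1$, and suppose $P$ is not a chain. Then*
$$\lambda_2(M_q)\le\frac{[n+1][n-2]}{[n]^2}.$$
*The multiplicity of the right side as an eigenvalue equals the number of cuts. In particular, the spectral gap exceeds $1-1/q$, whatever the poset and its size.*

### The local-to-global inequality

Let $p_1,\dots,p_{n-1}$ be orthogonal projections on a finite-dimensional real Hilbert space $\mathcal H$. Put $\theta=q/(q+1)^2$, and assume:

- **(A)** $p_ip_j=p_jp_i$ whenever $|i-j|\ge2$.
- **(B)** For $2\le k\le n-1$, the operator $p_{k-1}p_kp_{k-1}$ has no eigenvalue in the open interval $(\theta,1)$.

Define
$$T_k=(q+1)p_k-1,\qquad B_1=1,\qquad B_{k+1}=1+T_kB_k .$$
Thus $B_n=\sum_{i=1}^nT_{n-1}T_{n-2}\cdots T_i$, where the term $i=n$ is the identity.

Call a sequence $h_0,\dots,h_n$ in $\mathcal H$ *harmonic* if $h_0=h_n=0$ and, for $1\le k\le n-1$,
$$p_kh_j=h_j\quad(j\ne k),\qquad (q+1)p_kh_k=qh_{k-1}+h_{k+1}.$$

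**Theorem 3.** *Assume (A) and (B). If $f$ is orthogonal to the common fixed space of $p_1,\dots,p_{n-1}$, then*
$$\|B_nf\|^2\le[n+1][n-2]\,\|f\|^2 .$$
*The map $h\mapsto(q+1)\sum_{k=1}^{n-1}q^{k-1}h_k$ is a linear bijection from the harmonic sequences onto the set of such $f$ for which equality holds.*

No braid relation is assumed.

### Method and credits

Our setting resembles the root-to-leaf path framework of Viganò, Birdal, Schaub and Barahona [6]. They weight a graded graph by its root-to-leaf paths, obtain conditional up- and down-walks between adjacent levels, and transfer spectral bounds between the two. Linear extensions are the root-to-leaf paths in the lattice of order ideals of $P$. For $q=1$, condition (B) says that the walks of [6] have nontrivial eigenvalues at most $1/4$ in each interval of rank three.

We bound $B_k$ one level at a time. The new ingredient is a correction term in the inductive hypothesis, given by the *resolvent of the conditional down-walk* at its extremal eigenvalue. It absorbs the error caused by the failure of the braid relations.

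Lemma 4(iii) is a trickle-down estimate in the spirit of Oppenheim [7] and of Leake, Lindberg and Oveis Gharan [8]. The latter treat path complexes at the same local threshold as our case $q=1$. Angle conditions like (B) also appear in Kassabov [9]. The proofs below use only elementary linear algebra.

## 2. Proof of the inequality

We use the identities
$$[k+1]=q[k]+1,\qquad q^k=(q-1)[k]+1,$$
$$[k]^2-q^{k-1}=[k-1][k+1],\qquad (q+1)[k]=q[k-1]+[k+1].$$
Each $T_k$ is self-adjoint with eigenvalues in $\{q,-1\}$. Hence
$$T_k^2=(q-1)T_k+q,\qquad \|T_k\|\le q,\qquad q-T_k=(q+1)(1-p_k).\tag{1}$$
Inequalities between self-adjoint operators refer to the positive semidefinite order.

### 2.1 Decomposition by levels

For $0\le k\le n$, let $V_k$ be the space of vectors fixed by every $p_i$ with $1\le i<k$. Then $\mathcal H=V_0=V_1\supseteq V_2\supseteq\dots\supseteq V_n$. For $k<n$, let $W_k$ be the orthogonal complement of $V_{k+1}$ in $V_k$. Thus $W_0=0$ and
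$$V_k^\perp=W_1\oplus\dots\oplus W_{k-1}.$$

The operators $T_1,\dots,T_{k-1}$ act as $q$ on $V_k$. Therefore $B_k$ acts as $[k]$ on $V_k$ and preserves $V_k^\perp$.

By (A), $T_k$ preserves $V_j$ for $j\le k-1$. It also acts as $q$ on $V_{k+1}$. So it preserves each $W_j$ with $j\le k-2$, and it preserves $W_{k-1}\oplus W_k$. On this last space write
$$T_k=\begin{pmatrix}D_k&S_k\\ S_k^*&-C_k\end{pmatrix},\qquad S_k:W_k\to W_{k-1}.$$
Define an operator on $W_k$ by
$$E_k=[k]C_k-1,\qquad\text{so that}\qquad [k](q+C_k)=[k+1]+E_k.\tag{2}$$
Since $W_1=\ker p_1$, we have $C_1=1$ and $E_1=0$.

**Lemma 4.** *For $1\le k\le n-1$:*

*(i) $q+C_k$ is positive definite, and $S_k^*S_k=(1-C_k)(q+C_k)$.*

*(ii) If $k\ge2$, then $S_k^*E_{k-1}S_k\le(q+C_k)E_k$.*

*(iii) $E_k\ge0$. In particular, $C_k\ge0$.*

*Proof.* (i) For $u\in W_k$, (1) gives
$$\langle u,(q+C_k)u\rangle=(q+1)\|(1-p_k)u\|^2.\tag{3}$$
If this vanishes, then $u\in V_{k+1}\cap W_k=0$. The formula for $S_k^*S_k$ is the lower right block of $T_k^2=(q-1)T_k+q$.

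(ii) Put $K=p_{k-1}p_kp_{k-1}$. Its spectrum lies in $[0,\theta]\cup\{1\}$, so $K-K^2\le\theta(1-K)$. Every $u\in W_k$ is fixed by $p_{k-1}$, and hence
$$\|(1-p_{k-1})p_ku\|^2=\langle u,(K-K^2)u\rangle\le\theta\langle u,(1-K)u\rangle=\theta\|(1-p_k)u\|^2 .$$
Now $(q+1)p_ku=S_ku+(1-C_k)u$. The second summand lies in $W_k$, so it is fixed by $p_{k-1}$. The last display therefore says
$$\|(1-p_{k-1})S_ku\|^2\le q\|(1-p_k)u\|^2 .$$
Applying (3) at levels $k-1$ and $k$ gives $S_k^*(q+C_{k-1})S_k\le q(q+C_k)$. By (2), $E_{k-1}=[k-1](q+C_{k-1})-[k]$. Using (i), we obtain
$$S_k^*E_{k-1}S_k\le(q+C_k)\big(q[k-1]-[k](1-C_k)\big)=(q+C_k)E_k .$$

(iii) Induct from $E_1=0$. If $E_{k-1}\ge0$, then $(q+C_k)E_k\ge0$ by (ii). The two factors commute and the first is positive definite, so $E_k\ge0$. ∎

### 2.2 The resolvent form

For $y\in W_k$ define
$$N_k(y)=\sup_{\eta\in W_k}\big(2\langle y,\eta\rangle-\langle\eta,E_k\eta\rangle\big)\in[0,\infty].$$
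This equals $\langle y,E_k^{-1}y\rangle$ when $E_k$ is invertible, and the supremum also covers the singular case. By Lemma 4(iii), $N_k(0)=0$. Replacing $\eta$ by $\eta-u$ shows that, for $u\in W_k$,
$$N_k(y-E_ku)=N_k(y)-2\langle y-E_ku,u\rangle-\langle u,E_ku\rangle.\tag{4}$$
Put
$$\mu_k=\frac{[k+1]}{q[k]}=1+\frac1{q[k]}.$$
The next lemma transfers the resolvent form between adjacent levels.

**Lemma 5.** *For $2\le k\le n-1$ and $y\in W_{k-1}$,*
$$q^kN_k(S_k^*y)+(q-1)\langle y,D_ky\rangle+q\|y\|^2\le q^2\mu_k\big(\|y\|^2+q^{k-1}N_{k-1}(y)\big).$$

*Proof.* We may assume $N_{k-1}(y)<\infty$. Drop the subscript $k$ from $C,D,E,S$, and put $G=S(q+C)^{-1}S^*$. We claim that
$$G\le1\qquad\text{and}\qquad G\le q-D.\tag{5}$$
For the first bound, write $G=XX^*$ with $X=S(q+C)^{-1/2}$. It has the same nonzero spectrum as $X^*X=1-C\le1$. For the second, evaluate the quadratic form of $q-T_k\ge0$ at $y_0+(q+C)^{-1}S^*y_0$, where $y_0\in W_{k-1}$. The value is $\langle y_0,(q-D-G)y_0\rangle$.

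Given $\eta\in W_k$, write $\eta=(q+C)v$. By (2), $[k]\eta=[k+1]v+Ev$. The definition of $N_{k-1}$ and Lemma 4(ii) give
$$2\langle S^*y,v\rangle\le N_{k-1}(y)+\langle Sv,E_{k-1}Sv\rangle\le N_{k-1}(y)+\langle v,(q+C)Ev\rangle .$$
Completing the square with respect to $q+C$ gives
$$2\langle S^*y,Ev\rangle\le\langle y,Gy\rangle+\langle Ev,(q+C)Ev\rangle .$$
Add $[k+1]$ times the first inequality to the second. The terms quadratic in $v$ sum to
$$\langle v,(q+C)E([k+1]+E)v\rangle=[k]\langle\eta,E\eta\rangle .$$
Moving this term to the left and taking the supremum over $\eta$ yields
$$[k]N_k(S^*y)\le[k+1]N_{k-1}(y)+\langle y,Gy\rangle .$$

Multiply by $q^k/[k]=(q-1)+1/[k]$. By (5),
$$\frac{q^k}{[k]}\,G\le(q-1)(q-D)+\frac1{[k]} .$$
The left side of the lemma is therefore at most
$$q^k\frac{[k+1]}{[k]}N_{k-1}(y)+\Big(q^2+\frac1{[k]}\Big)\|y\|^2 .$$
Since $q^2\mu_k=q[k+1]/[k]=q^2+q/[k]$ and $q\ge1$, the lemma follows. ∎

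### 2.3 The induction

Let $2\le k\le n$ and $z\in V_k^\perp$. Write
$$B_kz=g+y,\qquad g\in V_{k-1}^\perp,\quad y\in W_{k-1},$$
and define
$$\Phi_k(z)=\|g\|^2+\mu_k\big(\|y\|^2+q^{k-1}N_{k-1}(y)\big),\qquad \Lambda_k=[k+1][k-2].$$
Clearly $\|B_kz\|^2\le\Phi_k(z)$. So the inequality in Theorem 3 follows from the case $k=n$ of the next statement.

**Proposition 6.** *For $2\le k\le n$ and $z\in V_k^\perp$, we have $\Phi_k(z)\le\Lambda_k\|z\|^2$.*

*Proof.* For $k=2$, the operator $B_2=(q+1)p_1$ vanishes on $V_2^\perp$, so both sides are zero.

Assume the statement for some $k$ with $2\le k\le n-1$, and again drop the subscript $k$ from $C,D,E,S$. Take $f\in V_{k+1}^\perp$ and write $f=z+u$, with $z\in V_k^\perp$ and $u\in W_k$. Write $B_kz=g+y$ as above. By the inductive hypothesis, Lemma 5 and (4), every value of $N_{k-1}$ and $N_k$ below is finite.

**Step 1: the recursion.** Set
$$w=Dy+[k]Su\in W_{k-1},\qquad y'=S^*y-Eu\in W_k,\qquad r=T_kg+w\in V_k^\perp .$$
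The vector $s=y+[k]u$ satisfies $T_ks=w+(y'-u)$. Since $B_kf=g+s$,
$$B_{k+1}f=f+T_k(g+s)=(z+r)+y'.\tag{6}$$

**Step 2: an identity.** Using $S^*y=y'+Eu$ and $[k]C=E+1$, we find
$$\langle s,T_ks\rangle=\langle y,Dy\rangle+2[k]\langle y',u\rangle+[k]\langle u,Eu\rangle-[k]\|u\|^2 .$$
By (1), $\|T_ks\|^2=(q-1)\langle s,T_ks\rangle+q\|s\|^2$. Expanding both sides gives
$$\begin{aligned}\|w\|^2+\|y'\|^2={}&2q^k\langle y',u\rangle+(q^k-1)\langle u,Eu\rangle+q[k-1][k+1]\|u\|^2\\&+(q-1)\langle y,Dy\rangle+q\|y\|^2 .\end{aligned}$$
By (4), $N_k(y')=N_k(S^*y)-2\langle y',u\rangle-\langle u,Eu\rangle$. Adding $q^k$ times this equation cancels the cross term:
$$\begin{aligned}\|w\|^2+\|y'\|^2+q^kN_k(y')={}&q^kN_k(S^*y)+(q-1)\langle y,Dy\rangle+q\|y\|^2\\&+q[k-1][k+1]\|u\|^2-\langle u,Eu\rangle .\end{aligned}$$

**Step 3: the estimate.** The vector $T_kg$ lies in $V_{k-1}^\perp$, so it is orthogonal to $w$. Hence $\|r\|^2\le q^2\|g\|^2+\|w\|^2$. Step 2 and Lemma 5 now give
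$$\|r\|^2+\|y'\|^2+q^kN_k(y')\le q^2\Phi_k(z)+q[k-1][k+1]\|u\|^2-\langle u,Eu\rangle.\tag{7}$$
This is an equality if $y=0$ and $T_kg=qg$.

**Step 4: conclusion.** Put $t=q[k+1]$, so that $1+t=[k+2]$ and $1+1/t=\mu_{k+1}$. Then
$$\|z+r\|^2=[k+2]\|z\|^2+\mu_{k+1}\|r\|^2-\tfrac1t\|r-tz\|^2 .$$
By (6), $\Phi_{k+1}(f)=\|z+r\|^2+\mu_{k+1}\big(\|y'\|^2+q^kN_k(y')\big)$. The constants satisfy
$$[k+2]+q^2\mu_{k+1}\Lambda_k=\Lambda_{k+1}=\mu_{k+1}\,q[k-1][k+1].$$
Combining these three facts with (7), we obtain
$$\begin{aligned}\Lambda_{k+1}\|f\|^2-\Phi_{k+1}(f)\ \ge\ {}&q^2\mu_{k+1}\big(\Lambda_k\|z\|^2-\Phi_k(z)\big)\\&+\mu_{k+1}\langle u,Eu\rangle+\tfrac1t\|r-tz\|^2,\end{aligned}\tag{8}$$
with equality whenever (7) is an equality. All three terms on the right are nonnegative. ∎

## 3. The equality case of Theorem 3

Let $f\in V_n^\perp$, and write $f=u_1+\dots+u_{n-1}$ with $u_k\in W_k$. Put $u_0=0$ and $f_k=u_1+\dots+u_{k-1}$. By "stage $k$" we mean the inductive step above with $z=f_k$ and $u=u_k$.

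**Lemma 7.** *We have $\|B_nf\|^2=\Lambda_n\|f\|^2$ if and only if, for $1\le k\le n-1$,*
$$T_ku_j=qu_j\quad(1\le j\le k-2),\qquad [k]T_ku_k=q[k+1]u_{k-1}-u_k.\tag{9}$$

*Proof.* For $k=1$, (9) always holds. In both directions we will show that
$$B_kf_k=[k+1]f_{k-1}\qquad(2\le k\le n).\tag{10}$$
For $k=2$, both sides of (10) vanish.

Suppose equality holds. Then $\Phi_n(f)=\Lambda_n\|f\|^2$. Applying (8) for $k=n-1,\dots,2$ shows that at every stage
$$E_ku_k=0,\qquad r=q[k+1]f_k .$$
Assume (10) for $k$. At stage $k$ we then have $g=[k+1]f_{k-1}$ and $y=0$, hence $y'=0$. By (6), $B_{k+1}f_{k+1}=[k+2]f_k$. This proves (10) by induction.

The equation $r=q[k+1]f_k$ now reads
$$[k+1]T_kf_{k-1}+[k]S_ku_k=q[k+1]f_k .$$
Its components in $W_j$, for $j\le k-2$, give the first part of (9). Its component in $W_{k-1}$, together with $[k]C_ku_k=u_k$, gives the second.

Conversely, assume (9). If (10) holds for $k$, then
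$$B_{k+1}f_{k+1}=f_{k+1}+T_k\big([k+1]f_{k-1}+[k]u_k\big)=[k+2]f_k .$$
So (10) holds for all $k$. At every stage we therefore have $y=0$, $T_kg=qg$, $E_ku_k=0$ and $r=tz$. Thus (8) is an equality whose last two terms vanish, and induction gives $\Phi_n(f)=\Lambda_n\|f\|^2$. By (10), $B_nf$ has no component in $W_{n-1}$, so $\Phi_n(f)=\|B_nf\|^2$. ∎

We now identify the solutions of (9) with harmonic sequences. For $1\le k\le n-1$, make the invertible change of variables
$$u_k=[k][k+1]\,\alpha_k,\qquad h_k=[k]\sum_{j=k}^{n-1}\alpha_j,$$
and put $\alpha_0=h_0=h_n=0$. Relations (9), together with the conditions $u_j\in V_j$, become
$$p_k\alpha_j=\alpha_j\quad\text{for }j\notin\{k-1,k\},\tag{11}$$
$$(q+1)[k]\,p_k\alpha_k=q[k-1](\alpha_{k-1}+\alpha_k).\tag{12}$$
Whenever $p_kh_{k+1}=h_{k+1}$, the identity $(q+1)[k]=q[k-1]+[k+1]$ gives
$$(q+1)p_kh_k-qh_{k-1}-h_{k+1}=(q+1)[k]\,p_k\alpha_k-q[k-1](\alpha_{k-1}+\alpha_k).\tag{13}$$

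Assume (11) and (12). For $k\ge2$, (12) shows that $p_k$ fixes $\alpha_{k-1}+\alpha_k$. With (11), this gives $p_kh_j=h_j$ for all $j\ne k$. By (13), $h$ is harmonic.

Conversely, let $h$ be harmonic. Then $\alpha_j=h_j/[j]-h_{j+1}/[j+1]$ satisfies (11), so $\alpha_j\in V_j$. Equation (13) gives (12). Pairing (12) with any $v\in V_{k+1}$ yields
$$[k+1]\langle\alpha_k,v\rangle=q[k-1]\langle\alpha_{k-1},v\rangle .$$
By induction on $k$, $\alpha_k\perp V_{k+1}$. Hence $u_k\in W_k$, and (9) holds.

Finally, summation by parts gives
$$f=\sum_{k=1}^{n-1}[k][k+1]\alpha_k=\sum_{k=1}^{n-1}\big([k+1]-[k-1]\big)h_k=(q+1)\sum_{k=1}^{n-1}q^{k-1}h_k .$$
The vector $f$ determines its components $u_k$, and hence determines $h$. This completes the proof of Theorem 3. ∎

## 4. Linear extensions

Identify $x\in\mathcal L(P)$ with the path of order ideals
$$\varnothing=I_0\subset I_1\subset\dots\subset I_n=P,\qquad I_k=\{x_1,\dots,x_k\}.$$
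Take $\mathcal H=L^2(\pi_q)$. Let $p_k$ be conditional expectation given all $I_j$ with $j\ne k$.

As a Markov kernel, $p_k$ does nothing if $x_k\prec x_{k+1}$. Otherwise it puts these two letters in increasing order with probability $q/(q+1)$, and in decreasing order with probability $1/(q+1)$. Hence $T_k=q\sigma_k$, and
$$M_q=\frac{B_n^*B_n}{[n]^2}.\tag{14}$$
In particular, $M_q$ is self-adjoint with nonnegative eigenvalues.

The maps $\tau_k$ connect $\mathcal L(P)$. Indeed, any word other than $12\cdots n$ has a descent. Its two letters are incomparable, and swapping them lowers the number of inversions. So $V_n$ consists of the constant functions.

*Interpretation.* For $q=1$, the compression of $p_k$ to $V_k$ is the conditional down-walk of [6] on level $k$ of the interval from $\varnothing$ to $I_{k+1}$. If $A_k$ denotes its restriction to $W_k$, then $E_k=(k-1)-2kA_k$. Thus $N_k$ is, up to a scalar, the resolvent form of that walk at $(k-1)/(2k)$.

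### 4.1 Verification of (A) and (B)

Condition (A) holds because the two kernels read and change disjoint pairs of positions.

For (B), fix all letters outside three consecutive positions. The admissible arrangements of the remaining letters form $\mathcal L(Q)$, where $Q$ is the induced three-element poset. Their weights are proportional to $q^{-\operatorname{inv}}$. So it suffices to examine $p_1p_2p_1$ for $n=3$. There are three cases.

**$Q$ has a least or a greatest element.** Then $p_1$ or $p_2$ is the identity. So $p_1p_2p_1$ is a projection, with spectrum in $\{0,1\}$.

**$Q$ has a single relation $a\prec b$ and an isolated element $c$.** Let $w_1,w_2,w_3$ be the weights of $abc$, $acb$, $cab$. On the range of $p_1$, the operator is a two-state chain on the classes $\{abc\}$ and $\{acb,cab\}$. Its eigenvalues are $1$ and
$$\frac{w_1w_3}{(w_1+w_2)(w_2+w_3)} .$$
The weights are proportional to $(q^2,q,1)$, $(1,q,1)$ or $(1,q,q^2)$, according as $c$ is the largest, middle or smallest label. The second eigenvalue is then $\theta$, $\theta/q$ or $\theta$, respectively.

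**$Q$ is an antichain.** The ranges of $p_2$ and $p_1$ are the functions of $x_1$ and of $x_3$, respectively. So the nonzero spectrum of $p_1p_2p_1$ is that of $YY^{\mathsf T}$, where
$$Y_{ab}=\frac{\pi_q(x_1=a,\ x_3=b)}{\sqrt{\pi_q(x_1=a)\,\pi_q(x_3=b)}},\qquad Y=\frac1{q+1}\begin{pmatrix}0&\sqrt q&q\\ \sqrt q&0&\sqrt q\\ 1&\sqrt q&0\end{pmatrix}.$$
With $v=(q,\sqrt q,1)^{\mathsf T}$, we have $(q+1)^2YY^{\mathsf T}=q\,\mathrm{Id}+vv^{\mathsf T}$. The eigenvalues are $1,\theta,\theta$.

Thus Theorem 3 applies. With (14), it proves the eigenvalue bounds in Theorems 1 and 2. The last assertion of Theorem 2 follows from
$$q[n+1][n-2]<[n+1][n-1]<[n]^2 .$$

The operator $\Lambda_n-B_n^*B_n$ is positive semidefinite on $V_n^\perp$. So the vectors attaining equality in Theorem 3 are exactly the solutions of $M_qf=(\Lambda_n/[n]^2)f$. It remains to find the harmonic sequences.

### 4.2 Harmonic sequences as functions on ideals

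Below, intervals such as $(m,n]$ are intervals of integers, and $I+a$ means $I\cup\{a\}$.

A function is fixed by all $p_j$ with $j\ne k$ exactly when it depends only on $I_k$. This follows from the connectivity above, applied to $I_k$ and to $P\setminus I_k$. A harmonic sequence therefore has the form $h_k(x)=H(I_k)$, where $H$ is a function on ideals with $H(\varnothing)=H(P)=0$.

The remaining conditions on $H$ are as follows. Whenever $I\subsetneq I+a\subsetneq I+a+b$ are ideals and $a<b$,
$$qH(I+a)+H(I+b)=qH(I)+H(I+a+b)\qquad\text{if }a,b\text{ are incomparable},\tag{15}$$
$$(q+1)H(I+a)=qH(I)+H(I+a+b)\qquad\text{if }a\prec b.\tag{16}$$

For $0\le m\le n-1$, let $d_m(I)=|I\cap(m,n]|$ and $H_m(I)=[d_m(I)]$. Put $d=d_m(I)$, and consider the three possible positions of $m$:

- If $m\ge b$, all values of $H_m$ in (15) and (16) are equal, so both equations hold.
- If $m<a$, both equations reduce to the identity $(q+1)[d+1]=q[d]+[d+2]$.
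- If $a\le m<b$, both sides of (15) equal $q[d]+[d+1]$. In (16), the right side exceeds the left by $q^d$.

So $1,H_0,\dots,H_{n-1}$ all satisfy (15). They are linearly independent, because their values on the ideals $\{1,\dots,j\}$, for $0\le j\le n$, form a triangular matrix with nonzero diagonal.

If a solution of (15) vanishes along the path of one extension, it also vanishes along every path obtained from it by a map $\tau_k$. By connectivity it vanishes everywhere. So the solution space of (15) has dimension at most $n+1$, and the functions above are a basis.

The condition $H(\varnothing)=0$ removes the constant, so $H=\sum_{m=0}^{n-1}c_mH_m$. The condition $H(P)=0$ determines $c_0$ from the other coefficients. Harmonic sequences thus correspond bijectively to vectors $(c_1,\dots,c_{n-1})$ such that
$$\sum_{m=a}^{b-1}c_m\,q^{d_m(I)}=0\quad\text{whenever }a\prec b\text{ and }I\subsetneq I+a\subsetneq I+a+b\text{ are ideals.}\tag{17}$$

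### 4.3 Proof of Theorem 1

Let $q=1$, and put $\gamma(a)=\sum_{m=0}^{a-1}c_m$. Then $H(I)=\sum_{a\in I}\gamma(a)$, and each equation in (17) says $\gamma(a)=\gamma(b)$.

Every cover relation $a\prec b$ occurs in (17): take $I=\{e:e\prec b,\ e\ne a\}$. Hence (17) says exactly that $\gamma$ is constant on connected components. The condition $H(P)=0$ says $\sum_a\gamma(a)=0$. The corresponding eigenfunction is
$$2\sum_{k=1}^{n-1}H(I_k)=2\sum_a\gamma(a)\big(n-\operatorname{pos}_x(a)\big)=-2\sum_a\gamma(a)\operatorname{pos}_x(a).$$
By Theorem 3, this correspondence is a bijection. So the eigenspace has dimension one less than the number of components. It is nonzero exactly when $P$ is disconnected. ∎

### 4.4 Proof of Theorem 2

Let $q>1$. We show that (17) holds exactly when $(c_1,\dots,c_{n-1})$ is supported on the cuts. This condition is clearly sufficient.

For necessity, suppose (17) holds and there is a relation $a\prec b$ with $c_m\ne0$ for some $m\in[a,b)$. Choose such a relation with $b-a$ minimal. Let $m_1<\dots<m_\ell$ be the indices in $[a,b)$ at which $c$ is nonzero. They divide $[a,b]$ into the blocks
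$$[a,m_1],\quad(m_1,m_2],\quad\dots,\quad(m_\ell,b].$$
By minimality, $a\prec b$ is the only relation between elements of different blocks.

Take $I=[1,a)\cup(m_\ell,b)$. Predecessors have smaller labels, so $I$, $I+a$ and $I+a+b$ are ideals. The numbers $d_{m_j}(I)$ are all equal, and (17) gives
$$c_{m_1}+c_{m_2}+\dots+c_{m_\ell}=0 .$$
If $\ell=1$, this is a contradiction. If $\ell\ge2$, we may also use the ideal $I\cup(m_1,m_2]$ in (17), which gives
$$q^{m_2-m_1}c_{m_1}+c_{m_2}+\dots+c_{m_\ell}=0 .$$
Subtracting yields $c_{m_1}=0$, again a contradiction. The multiplicity is therefore the number of cuts. ∎

**Remark 8.** The strict inequality for connected posets cannot be improved by an inverse polynomial in $n$. For even $n\ge4$, let $P'$ be the disjoint union of two chains of size $n/2$. Form a connected poset $P$ by placing the bottom of the second chain below the top of the first. This is one of the N-shaped posets of [1]. The new relation removes exactly one of the $L=\binom n{n/2}$ extensions of $P'$.

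Let $f$ be the eigenfunction of Theorem 1 for $P'$, with $\gamma=\pm1$. It satisfies $|f|\le n^2$ and has variance $n^2(n+1)/12$. For each pair $(i,j)$, the moves for $P$ and $P'$ agree unless the sequence of swaps in $P'$ visits the removed extension. This happens for at most $n$ starting points. Restricting $f$ to $\mathcal L(P)$ therefore changes its variance and its Dirichlet form by $O(n^5/L)$. The variational characterization of $\lambda_2$, together with Theorem 1, gives for the connected poset $P$
$$0<\Big(1+\frac1n\Big)\Big(1-\frac2n\Big)-\lambda_2(M)=O(n^3\,2^{-n}).$$
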